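\documentclass{llncs}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\St}{\mathcal S}
\newcommand{\E}{\mathbb E}
\newcommand{\up}{^{\uparrow}}
\newcommand{\supp}{\mathrm{supp}}

\begin{document}

\title{Intersecting Families of Vectors with Arbitrary Supports}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Fix integers $p_1,\dots,p_n\ge2$ and an arbitrary family $\F$ of subsets of $\{1,\dots,n\}$. Consider all partial vectors $x=(x_i)_{i\in M}$ with $M\in\F$ and $x_i\in\{1,\dots,p_i\}$. A family of them is {\em $r$-intersecting} if any two members agree in at least $r$ coordinates. We prove that, whenever $\min p_i\ge r+1$, a largest such family is obtained by fixing $r$ coordinates. This settles a conjecture of Borg on signed sets, with the best possible threshold. The theorem extends to all mixtures of product measures whose factors have probabilities at most $1/(r+1)$. For $r$-cross-intersecting pairs, we extend the product bound of Moon and of Pach and Tardos to two arbitrary families of supports. The extension is exact if $\min p_i$ is large in terms of $r$ alone, and it holds up to a factor $e^2$ as soon as $\min p_i\ge r+1$.
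\end{abstract}

\section{Introduction}

By the theorem of Erd\H os, Ko, and Rado~\cite{EKR61}, no intersecting family of $k$-subsets of a set with at least $2k$ elements is larger than a star. Analogues are known in many highly symmetric structures. It is much harder to decide whether stars remain optimal in an ambient family that has no symmetry. The best known question of this kind is Chv\'atal's conjecture~\cite{Ch74} on hereditary families, together with Kleitman's weighted form of it~\cite{Kl79}; proofs were announced in 2026~\cite{CLL26,EFF26}. These statements ask for one common element. Here we obtain an exact result for $r$ common elements, in an ambient family that is arbitrary apart from the choice of labels.

\smallskip

Throughout, $1\le r\le n$, $[n]=\{1,\dots,n\}$, and $p=(p_1,\dots,p_n)$ is a sequence of integers $p_i\ge2$. We write $S_p=[p_1]\times\dots\times[p_n]$. A {\em partial vector} with {\em support} $M\subseteq[n]$ is an element of $\prod_{i\in M}[p_i]$. Its {\em completions} are the vectors of $S_p$ that extend it. For $\F\subseteq2^{[n]}$, let $S_p(\F)$ be the set of all partial vectors whose support belongs to $\F$. We always assume that $\F$ has a member of size at least $r$.

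Two families $A,B$ of partial vectors are {\em $r$-cross-intersecting} if any $x\in A$ and $y\in B$ are both defined and equal in at least $r$ coordinates. If this holds with $B=A$, then $A$ is {\em $r$-intersecting}. A {\em star} consists of all members of $S_p(\F)$ that take prescribed values on a prescribed $r$-set $T$ of coordinates. The largest star has size
$$s(\F)=\max_{|T|=r}\ \sum_{T\subseteq M\in\F}\ \prod_{i\in M\setminus T}p_i .$$

The case $\F=\{[n]\}$, $p_1=\dots=p_n=k$ is classical. By results of Frankl and F\"uredi~\cite{FF80}, Moon~\cite{Mo82}, Ahlswede and Khachatrian~\cite{AK98}, and Frankl and Tokushige~\cite{FT99}, stars are the largest $r$-intersecting families if $k\ge r+1$, and they are not if $k\le r\le n-2$. Moon also proved the product bound for cross-intersecting pairs when $k>r+1$. Pach and Tardos~\cite{PT15} extended it to unequal $p_i$, and Wu and Feng~\cite{WF26} recently treated pairs of different biased measures.

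Partial vectors with $p_1=\dots=p_n=k$ are known as {\em $k$-signed sets}. When $\F$ is a complete level of $2^{[n]}$, they were studied by Deza and Frankl~\cite{DF83} and by Bollob\'as and Leader~\cite{BL97}. Borg raised the problem for arbitrary $\F$. He conjectured that stars are optimal for $r=1$ and every $k\ge2$~\cite{Bo07}. For general $r$, he proved that they are optimal once $k$ exceeds a bound depending on $r$ and on the largest size of a member of $\F$, and he conjectured that a bound depending on $r$ alone is enough~\cite{Bo09,Bo11}. The other general results that we know of either have a threshold that grows with the size of the supports~\cite{Bo17} or assume that the ambient family is compressed~\cite{Bo16}.

We prove Borg's conjecture with the smallest possible threshold, and for unequal $p_i$ as well.

\medskip\noindent
{\bf Theorem 1.} {\em Let $k=\min_ip_i\ge r+1$ and let $\F\subseteq2^{[n]}$ be arbitrary. Every $r$-intersecting family $A\subseteq S_p(\F)$ satisfies $|A|\le s(\F)$.

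If $k\ge r+2$, equality holds only for stars. If $p_1=\dots=p_n=r+1\ge3$, then every extremal family either is a star, or consists of all members of $S_p(\F)$ that agree with a fixed vector in at least $r+1$ of $r+2$ fixed coordinates.}
\medskip

The bound for $r=1$ also follows from Kleitman's form of Chv\'atal's conjecture, so our contribution is the case $r\ge2$. As an example, take any graph and replace each vertex by a clique of size at least $r+1$. Theorem~1 shows that, for every $\ell\ge r$, stars are the largest $r$-intersecting families of independent $\ell$-sets in the resulting graph.

In the version for two families, the supports may come from two unrelated set systems.

\medskip\noindent
{\bf Theorem 2.} {\em Let $k=\min_ip_i$, let $\F,\G\subseteq2^{[n]}$ be arbitrary, and let $A\subseteq S_p(\F)$ and $B\subseteq S_p(\G)$ be $r$-cross-intersecting.
\begin{enumerate}
\item If $k\ge2^{8r+9}$, then $|A|\cdot|B|\le s(\F)s(\G)$. In case of equality, $A$ and $B$ are stars with the same fixed coordinates and values.
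\item If $k\ge r+1$, then $|A|\cdot|B|\le\big(\frac{k}{k-1}\big)^{2r}s(\F)s(\G)<e^2s(\F)s(\G)$.
\item If $k\ge3$, then $|A|\cdot|B|\le\big(\frac{k}{k-2}\big)^{2r}s(\F)s(\G)$.
\end{enumerate}}

The threshold in part~1 is surely far from optimal. However, it cannot be replaced by $r+1$ for all $r$; see Section~5.

\smallskip

Both theorems are consequences of statements about random sets. Let $X$ be a random subset of $[n]$ with {\em any} distribution. Its {\em $\rho$-thinning} $X_\rho$ is obtained by keeping each element of $X$ independently with probability $\rho$. Put
$$\sigma(X)=\max_{|T|=r}\Pr[T\subseteq X_\rho].$$
Let $\mu_\rho$ be the distribution of the $\rho$-thinning of $[n]$. For $\A\subseteq2^{[n]}$, let $\A\up$ be the family of all supersets of members of $\A$; we call $\A$ an {\em up-set} if $\A=\A\up$. For $|T|=r$, write $\St_T=\{T\}\up$. Families of sets $\A,\B$ are $r$-cross-intersecting if every member of $\A$ shares at least $r$ elements with every member of $\B$, and $\A$ is $r$-intersecting if this holds with $\B=\A$.

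\medskip\noindent
{\bf Theorem 3.} {\em Let $0<\rho\le1/(r+1)$. For every random set $X\subseteq[n]$ and every $r$-intersecting family $\A\subseteq2^{[n]}$, we have
$$\Pr[X_\rho\in\A]\le\frac{\mu_\rho(\A\up)}{\rho^r}\,\sigma(X)\le\sigma(X).$$
Suppose further that $\rho<1/(r+1)$ and $\sigma(X)>0$. Then $\Pr[X_\rho\in\A]=\sigma(X)$ implies that $\A\up=\St_T$ for some $T$. Moreover, if $\Pr[X_\rho\in\A]\ge(1-\varepsilon)\sigma(X)$, then there is an $r$-set $T$ with
$\Pr[X_\rho\in\A\setminus\St_T]\le C\varepsilon\,\sigma(X)$,
where $C$ depends only on $r$ and $\rho$.}
\medskip

Every mixture of product measures with probabilities at most $\rho$ is the law of a $\rho$-thinning. So is every determinantal measure whose symmetric kernel has norm at most $\rho$.

\medskip\noindent
{\bf Theorem 4.} {\em Let $X,X'\subseteq[n]$ be random sets and let $\A,\B\subseteq2^{[n]}$ be $r$-cross-intersecting. Then
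$$\Pr[X_\rho\in\A]\cdot\Pr[X'_\rho\in\B]\le\Gamma\,\sigma(X)\sigma(X')$$
holds in each of the following cases.
\begin{enumerate}
\item $\rho\le2^{-8r-9}$ and $\Gamma=1$. Here equality with a positive right-hand side implies that $\A\up=\B\up=\St_T$ for some $T$.
\item $\rho\le1/(r+1)$ and $\Gamma=(1-\rho)^{-2r}$.
\item $\rho<1/2$ and $\Gamma=(1-2\rho)^{-2r}$.
\end{enumerate}}

Our main inequality allows more general labels. For $i\in[n]$, let $(\Omega_i,\mu_i)$ be a finite probability space without null points. Let $K_i$ be a real matrix indexed by $\Omega_i$ that has row sums $1$ and is self-adjoint on $L^2(\mu_i)$. We say that $a,b\in\Omega_i$ {\em meet} if $K_i(a,b)=0$. Partial vectors and completions are defined as before, with $\Omega_i$ in place of $[p_i]$. The letter $\mu$ denotes the product measure on any set of coordinates.

\medskip\noindent
{\bf Theorem 5.} {\em Let $0<\rho\le1/(r+1)$, and suppose that all eigenvalues of all $K_i$ lie in $[-\rho/(1-\rho),1]$. Let $A$ be a family of partial vectors, any two of which (distinct or not) meet in at least $r$ coordinates. Let $A_M$ be the set of its members with support $M$, and let $U$ be the set of all completions of members of $A$. Then, for all weights $c_M\ge0$,
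$$\sum_{M\subseteq[n]}c_M\,\mu(A_M)\le\mu(U)\cdot\max_{|T|=r}\sum_{M\supseteq T}c_M,
\qquad\mbox{and}\qquad\mu(U)\le\rho^r.$$}

For instance, let the labels be the $\ell$-subsets of an $m$-set, with $m\ge(r+1)\ell$, and let two labels meet if they intersect. The normalized adjacency matrix of the Kneser graph has least eigenvalue $-\ell/(m-\ell)$~\cite{Lo79}, so Theorem~5 applies with $\rho=\ell/m$. It follows that fixing one point in each of $r$ coordinates is optimal for every family of supports.

\smallskip

The inequality $\mu(U)\le\rho^r$ is proved by the eigenvalue method of Wilson~\cite{Wi84}, in the form given by Friedgut~\cite{Fr08}. The new ingredient is a second operator, $Q$. It acts as the identity on any $r$-intersecting family, annihilates all functions of degree less than $r$, and is positive semidefinite in the range $\rho\le1/(r+1)$. With its help, the Fourier coefficients of $U$ define a single distribution on $r$-sets that controls all supports at once. For $r=1$, the idea of choosing a star according to squared Fourier coefficients goes back to Friedgut, Kahn, Kalai, and Keller~\cite{FKKK18}, and it also underlies~\cite{CLL26,EFF26}. We use no result of these three papers.

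The law of $X_\rho$ has a decreasing density with respect to $\mu_\rho$. We believe that nothing more is needed.

\medskip\noindent
{\bf Conjecture 6.} {\em Let $\rho\le1/(r+1)$, and let $\nu$ be a measure on $2^{[n]}$ whose density with respect to $\mu_\rho$ is decreasing under inclusion. Then every $r$-intersecting family $\A$ satisfies $\nu(\A)\le\max_{|T|=r}\nu(\St_T)$.}
\medskip

For $r=1$, this is Kleitman's form of Chv\'atal's conjecture. For $r\ge2$, we can prove it only for the measures in Theorem~3.

\section{Using eigenvalues: Proofs of Theorems 5 and 3}

From now on, $\theta=\rho/(1-\rho)$. Thus $\rho(1+\theta)=\theta$, and $\rho\le1/(r+1)$ is equivalent to $r\theta\le1$.

In each $L^2(\mu_i)$, choose an orthonormal eigenbasis of $K_i$ that contains the constant function $1$. The products $\varphi=\varphi_1\otimes\dots\otimes\varphi_n$ form an orthonormal basis of $L^2(\mu)$, and we write $\hat f(\varphi)=\langle f,\varphi\rangle$. Let $\supp(\varphi)=\{i:\varphi_i\ne1\}$, and let $\lambda_i$ be the eigenvalue of $K_i$ on $\varphi_i$. If $f$ depends only on the coordinates in $M$, then $\hat f(\varphi)=0$ unless $\supp(\varphi)\subseteq M$.

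For $0\le j\le n$, define
$$D_j=\sum_{|J|=j}\ \bigotimes_{i\in J}(I-K_i)\otimes\bigotimes_{i\notin J}K_i .$$
Clearly, $\sum_jD_j=I$. Each $\varphi$ is an eigenvector of $D_j$, with eigenvalue
\begin{equation}\label{eig}
\sum_{|J|=j}\ \prod_{i\in J}(1-\lambda_i)\prod_{i\notin J}\lambda_i .
\end{equation}
We work with the operators
$$Q=\sum_{j\ge r}D_j,\qquad R=\sum_{j<r}\rho^jD_j$$
and the numbers $a_l=\binom{r+l-1}{l}\theta^l$, $l\ge0$. Note that $a_0=1$ and
\begin{equation}\label{ratio}
\frac{a_{l+1}}{a_l}=\frac{r+l}{l+1}\,\theta\le r\theta .
\end{equation}

\medskip\noindent
{\bf Lemma 7.} {\em Let $0<\theta\le1$, and suppose that all eigenvalues of all $K_i$ lie in $[-\theta,1]$.
\begin{enumerate}
\item If $x$ and $y$ meet in at least $r$ coordinates whenever $f(x)g(y)\ne0$, then $\langle f,Qg\rangle=\langle f,g\rangle$ and $\langle f,Rg\rangle=0$.
\item We have $R1=1$, and $Q\varphi=0$ whenever $|\supp(\varphi)|<r$.
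\item Suppose that $m$ of the $\lambda_i$ are equal to $-\theta$ and the others are equal to $1$. Then the eigenvalue of $Q$ is
$$\kappa_m=(1+\theta)^r\sum_{l=0}^{m-r}(-1)^la_l ,$$
an empty sum being $0$. The eigenvalue $\tau_m$ of $R$ is $1$ for $m=0$, it is $0$ for $0<m<r$, and it is $-\theta^r(-1)^{m-r}a_{m-r}$ for $m\ge r$.
\item If $r\theta\le1$, then $Q$ and $\rho^rQ+R$ are positive semidefinite.
\end{enumerate}}

\noindent
{\em Proof.} The $(x,y)$ entry of the term of $D_j$ belonging to $J$ vanishes if $x$ and $y$ meet in a coordinate outside $J$. Hence $\langle f,D_jg\rangle=0$ for $j<r$, which gives part~1.

A set $J$ contributes to (\ref{eig}) only if $J\subseteq\supp(\varphi)$. This gives part~2.

In part~3, the expression (\ref{eig}) becomes $\sum(1+\theta)^{j}(-\theta)^{m-j}$, summed over all $j$-subsets $J$ of $[m]$. To compute $\kappa_m$, group the sets $J$ of size at least $r$ by their $r$th smallest element $r+l$. There are $\binom{r+l-1}{l}$ choices for $J\cap[r+l]$, each of weight $(1+\theta)^r(-\theta)^l$. Every later position contributes the factor $(1+\theta)-\theta=1$. This proves the formula for $\kappa_m$. For $m\ge1$, we have
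$$\tau_m=(-\theta)^m\sum_{j<r}(-1)^j\binom mj=(-\theta)^m(-1)^{r-1}\binom{m-1}{r-1},$$
as claimed.

Now let $r\theta\le1$. By (\ref{ratio}), the sequence $a_l$ is non-increasing, so $\kappa_m\ge0$ for all $m$. Part~3 also shows that
\begin{equation}\label{shift}
\rho^r\kappa_0+\tau_0=1\qquad\mbox{and}\qquad\rho^r\kappa_m+\tau_m=\rho^r\kappa_{m-1}\quad(m\ge1).
\end{equation}
By (\ref{eig}), the eigenvalues of $Q$ and of $\rho^rQ+R$ are given by functions of $(\lambda_1,\dots,\lambda_n)$ that are affine in each variable. We have just seen that these functions are non-negative at the vertices of the box $[-\theta,1]^n$. Therefore they are non-negative on the whole box. \qed

\medskip\noindent
{\em Proof of Theorem 5.} Let $f$ be the indicator function of $U$. Any two points of $U$ meet in at least $r$ coordinates. The operator $\rho^rQ+R$ is positive semidefinite and has eigenvalue $1$ on the constants, so Lemma~7 yields
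\begin{equation}\label{hoff}
\rho^r\mu(U)=\langle f,(\rho^rQ+R)f\rangle\ge\mu(U)^2 .
\end{equation}
Thus $\mu(U)\le\rho^r$.

Let $\kappa(\varphi)\ge0$ be the eigenvalue of $Q$ on $\varphi$. Fix $M$, and let $g$ be the indicator function of the set of completions of members of $A_M$. It depends only on the coordinates in $M$, and it vanishes outside $U$. By part~1 of Lemma~7,
$$\sum_{\supp(\varphi)\subseteq M}\kappa(\varphi)\hat g(\varphi)\hat f(\varphi)=\langle g,f\rangle=\mu(A_M),
\qquad\sum_\varphi\kappa(\varphi)\hat g(\varphi)^2=\langle g,g\rangle=\mu(A_M).$$
The Cauchy--Schwarz inequality now gives
$$\mu(A_M)\le\sum_{\supp(\varphi)\subseteq M}\kappa(\varphi)\hat f(\varphi)^2 .$$

Multiply this by $c_M$ and sum over $M$. Only basis elements with $|\supp(\varphi)|\ge r$ contribute. For each of them, the total weight of the sets $M\supseteq\supp(\varphi)$ is at most $w=\max_{|T|=r}\sum_{M\supseteq T}c_M$. Hence
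$$\sum_Mc_M\mu(A_M)\le w\sum_\varphi\kappa(\varphi)\hat f(\varphi)^2=w\langle f,Qf\rangle=w\,\mu(U),$$
which completes the proof. \qed
\medskip

For families of sets, we use $\Omega_i=\{0,1\}$ with $\mu_i(1)=\rho$, and
\begin{equation}\label{two}
K_i(0,0)=1-\theta,\quad K_i(0,1)=\theta,\quad K_i(1,0)=1,\quad K_i(1,1)=0.
\end{equation}
This matrix is self-adjoint, with eigenvalues $1$ and $-\theta$. We identify sets with their characteristic vectors, so that two sets meet in each of their common elements. The basis consists of the functions $\chi_S=\prod_{i\in S}\chi_i$, where $\chi_i(y)=(y_i-\rho)/\sqrt{\rho(1-\rho)}$. The eigenvalues of $Q$ and $R$ on $\chi_S$ are $\kappa_{|S|}$ and $\tau_{|S|}$. We write $f^{=m}$ and $f^{\ge m}$ for the parts of the expansion of $f$ with $|S|=m$ and $|S|\ge m$. All norms and expectations of functions on the cube refer to $\mu_\rho$.

\medskip\noindent
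{\em Proof of Theorem 3.} Let $A_M$ consist of the characteristic vectors, on $M$, of the members of $\A$ contained in $M$. Put $c_M=\Pr[X=M]$. Then $U=\A\up$ and $\sum_Mc_M\mu(A_M)=\Pr[X_\rho\in\A]$, while $\sigma(X)=\rho^r\max_T\sum_{M\supseteq T}c_M$. The two inequalities follow from Theorem~5.

Let $\rho<1/(r+1)$. Then $a_l$ is strictly decreasing, so $\kappa_m>0$ for $m\ge r$. If $\Pr[X_\rho\in\A]=\sigma(X)>0$, then $\mu_\rho(\A\up)=\rho^r$, and (\ref{hoff}) is an equality. By (\ref{shift}), the indicator function $f$ of $\A\up$ has degree at most $r$. Let $T$ be a minimal member of $\A$. On the subsets of $T$, the function $f$ equals $\prod_{i\in T}y_i$, so $|T|\le r$. Since $\A$ is $r$-intersecting, $|T|=r$ and $\A\up=\St_T$.

For the last statement, we use Friedgut's stability theorem~\cite{Fr08}. It says that for $\rho<1/(r+1)$ there is a constant $c=c(r,\rho)$ such that every $r$-intersecting family of $\mu_\rho$-measure at least $\rho^r-\varepsilon$ differs from some $\St_T$ in measure at most $c\varepsilon$. Our assumption gives $\mu_\rho(\A\up)\ge(1-\varepsilon)\rho^r$. So we can choose $T$ with $\mu_\rho(\A\up\setminus\St_T)\le c\varepsilon$.

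Let $\A_0=\A\setminus\St_T$. From every $y\in\A_0\up\cap\St_T$ we can delete an element of $T$ and obtain a member of $\A\up\setminus\St_T$. This map is injective, and the measure of $y$ is $\theta$ times that of its image. Thus $\mu_\rho(\A_0\up)\le(1+\theta)c\varepsilon$. It remains to apply the first inequality of the theorem to $\A_0$. \qed

\section{Two families: Proof of Theorem 4}

We keep the matrices (\ref{two}). Let the functions $d$ and $d'$ vanish outside two $r$-cross-intersecting families. By Lemma~7, we have $\sum_m\tau_m\langle d^{=m},d'^{=m}\rangle=0$, and therefore
\begin{equation}\label{bil}
\E d\cdot\E d'\le\theta^r\sum_{l\ge0}a_l\,\|d^{=r+l}\|\,\|d'^{=r+l}\| .
\end{equation}
No term of degree less than $r$ appears on the right. Terms of higher degree are controlled by the next lemma.

\medskip\noindent
{\bf Lemma 8.} {\em Let $d=\sum_Mc_Mg_M$, where $c_M\ge0$ and $g_M$ is a $\{0,1\}$-valued function that depends only on the coordinates in $M$. Suppose that $\sum_{M\supseteq T}c_M\le w$ for every $r$-set $T$. Then
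$$\|d^{=m}\|^2\le w\sum_Mc_M\|g_M^{=m}\|^2\quad(m\ge r),\qquad\mbox{and}\qquad\|d^{\ge r}\|^2\le w\,\E d .$$}

\noindent
{\em Proof.} For $|S|\ge r$, the Cauchy--Schwarz inequality gives
$$\hat d(\chi_S)^2=\Big(\sum_{M\supseteq S}c_M\hat g_M(\chi_S)\Big)^2\le w\sum_Mc_M\hat g_M(\chi_S)^2 .$$
Sum over $S$, and use $\|g_M\|^2=\E g_M$. \qed
\medskip

To remove the constant factor, we need a form of the global hypercontractive inequality of Keevash, Lifshitz, Long, and Minzer~\cite{KLLM24}. We include a proof, which follows their replacement argument. For an up-set $\A$, let $\A(J)=\{y:y\cup J\in\A\}$.

\medskip\noindent
{\bf Lemma 9.} {\em Let $\rho\le1/2$, and let $\A$ be an up-set with $\mu_\rho(\A(J))\le\delta$ whenever $|J|\le r$. Then the indicator function $g$ of any subfamily of $\A$ satisfies $\|g^{=r}\|^2\le(128^r\delta)^{1/3}\,\E g$.}
\medskip

\noindent
{\em Proof.} Put $L=1/(\rho(1-\rho))$, so that $|\E\chi_i^3|\le\sqrt L$ and $\E\chi_i^4\le L$. Let $\xi_1,\dots,\xi_n$ be independent and uniform on $\{\pm2/\sqrt3\}$. For real $u,v$, we have $4\sqrt L|uv^3|\le2u^2v^2+2Lv^4$, and hence
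\begin{equation}\label{repl}
\E(u+\chi_iv)^4\le u^4+8u^2v^2+3Lv^4\le\E(u+\xi_iv)^4+3Lv^4 .
\end{equation}
Write $P=g^{=r}=\sum_{|S|=r}b_S\chi_S$ and $B_J=\sum_{S\supseteq J}b_S^2$. Applying (\ref{repl}) to the coordinates one after the other, we obtain
$$\E P^4\le\sum_{|J|\le r}(3L)^{|J|}\,\E\Big(\sum_{S\supseteq J}b_S\prod_{i\in S\setminus J}\xi_i\Big)^4 .$$
Bonami's inequality~\cite[Chapter 9]{OD14} states that $\E h^4\le9^t(\E h^2)^2$ for every polynomial $h$ of degree $t$ in independent uniform signs. So the last expectation is at most $16^{r-|J|}B_J^2$, and
$$\E P^4\le16^r\sum_{|J|\le r}L^{|J|}B_J^2 .$$

Let $\partial_Jg$ be the iterated difference of $g$ in the coordinates of $J$. For $S\supseteq J$ we have $\partial_J\chi_S=L^{|J|/2}\chi_{S\setminus J}$, so $L^{|J|}B_J\le\|\partial_Jg\|^2$. The function $\partial_Jg$ vanishes outside $\A(J)$ and has absolute value at most $2^{|J|}$. Thus $L^{|J|}B_J\le4^r\delta$. Since $\sum_JB_J=2^r\|P\|^2$, we get $\E P^4\le128^r\delta\|P\|^2$. Finally, H\"older's inequality yields
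$$\|P\|^8=\langle g,P\rangle^4\le(\E g)^3\,\E P^4\le128^r\delta\,(\E g)^3\|P\|^2 ,$$
and the lemma follows. \qed

\medskip\noindent
{\em Proof of Theorem 4.} We may assume that $\A$ and $\B$ are up-sets and that both probabilities are positive. Put $w=\sigma(X)/\rho^r$ and $w'=\sigma(X')/\rho^r$. Define
$$d(y)=\sum_M\Pr[X=M]\cdot{\bf 1}[y\cap M\in\A],$$
and define $d'$ in the same way from $X'$ and $\B$. These functions vanish outside $\A$ and $\B$, respectively, and they satisfy the assumption of Lemma~8 with $w$ and $w'$. Their expectations are the two probabilities in the theorem.

Let $a=\max_la_l$. By (\ref{bil}), the Cauchy--Schwarz inequality, and Lemma~8, we have $\E d\cdot\E d'\le\theta^ra\sqrt{ww'\,\E d\cdot\E d'}$. In other words,
$$\E d\cdot\E d'\le a^2(1-\rho)^{-2r}\sigma(X)\sigma(X').$$
If $r\theta\le1$, then $a=1$. If $\theta<1$, then $a\le\sum_la_l=(1-\theta)^{-r}$, and $(1-\rho)(1-\theta)=1-2\rho$. This proves parts~2 and~3.

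\smallskip

For part~1, put $\delta=2^{-7r-6}$. Our assumption implies that $r\rho\le\delta/8$.

\smallskip\noindent
{\bf Case 1.} Suppose that one of the two families, say $\A$, satisfies $\mu_\rho(\A(J))\le\delta$ for all $|J|\le r$. Lemmas~8 and~9 give $\|d^{=r}\|^2\le w\,\E d/4$. In (\ref{bil}) we have $a_l\le r\theta$ for $l\ge1$, so
$$\E d\cdot\E d'\le\theta^r\Big(\frac12+r\theta\Big)\sqrt{ww'\,\E d\cdot\E d'} .$$
As $r\theta<1/100$, it follows that
$$\E d\cdot\E d'\le(1+\theta)^{2r}\Big(\frac12+r\theta\Big)^2\sigma(X)\sigma(X')<\sigma(X)\sigma(X').$$

\smallskip\noindent
{\bf Case 2.} Suppose that there are sets $J,J'$ of size at most $r$ with $\mu_\rho(\A(J))>\delta$ and $\mu_\rho(\B(J'))>\delta$.

We first show that $J=J'$. Put $\eta=2\rho/\delta\le1/(4r)$. The union of $2/\delta$ independent $\mu_\rho$-random sets contains each element independently, with probability at most $\eta$. Therefore $\A(J)$ and $\B(J')$ both have $\mu_\eta$-measure at least $1-(1-\delta)^{2/\delta}\ge1-e^{-2}$. Since $\eta\le1/2$, we can choose disjoint random sets $y,y'$, each with distribution $\mu_\eta$. With probability at least $1-2e^{-2}-2r\eta>0$, we have
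$$y\cup J\in\A,\qquad y'\cup J'\in\B,\qquad y\cap J'=y'\cap J=\emptyset .$$
These members of $\A$ and $\B$ intersect exactly in $J\cap J'$. Hence $J=J'$ is an $r$-set, which we call $T$.

Write $\mu_\rho(\A(T))=1-\varepsilon$ and $\mu_\rho(\B(T))=1-\varepsilon'$. Since $\B$ is an up-set,
\begin{equation}\label{in}
\Pr[X'_\rho\in\B\cap\St_T]\le\Pr[T\subseteq X'_\rho]\,(1-\varepsilon')\le(1-\varepsilon')\,\sigma(X').
\end{equation}

To estimate the rest of $\B$, fix a proper subset $Z$ of $T$ and put $j=r-|Z|$. We work in the cube of subsets of $[n]\setminus T$. Let $h$ be the indicator function of $\A(T)$ on this cube, and let
$$d_Z(y)=\sum_{M\supseteq Z}\Pr[X'=M]\cdot{\bf 1}[(y\cap M)\cup Z\in\B].$$
Then $\Pr[X'_\rho\in\B,\ X'_\rho\cap T=Z]\le\rho^{|Z|}\E d_Z$.

The supports of $h$ and $d_Z$ are $j$-cross-intersecting; in particular, $d_Z=0$ if $j>n-r$. Otherwise, we apply (\ref{bil}) and Lemma~8 with $j$ in place of $r$. The union of $Z$ and a $j$-subset of $[n]\setminus T$ is an $r$-set, so Lemma~8 gives $\|d_Z^{\ge j}\|^2\le w'\,\E d_Z$. Furthermore, $\|h^{\ge j}\|^2$ is at most the variance of $h$, which is $\varepsilon(1-\varepsilon)$. As $j\theta\le1$, we obtain
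$$(1-\varepsilon)\,\E d_Z\le\theta^j\sqrt{w'\,\E d_Z}\,\sqrt{\varepsilon(1-\varepsilon)} .$$
Since $1-\varepsilon>\delta$, this means that $\E d_Z\le\theta^{2j}w'\varepsilon/\delta$. Summing over $Z$, we get
\begin{equation}\label{out}
\Pr[X'_\rho\in\B\setminus\St_T]\le\Big(\big(1+\theta^2/\rho\big)^r-1\Big)\frac{\varepsilon}{\delta}\,\sigma(X')\le\frac\varepsilon2\,\sigma(X').
\end{equation}
In the last step we used $\theta^2/\rho\le2\rho$ and $(1+2\rho)^r-1\le4r\rho\le\delta/2$.

By (\ref{in}), (\ref{out}), and the symmetric estimates for $\A$,
$$\frac{\E d\cdot\E d'}{\sigma(X)\sigma(X')}\le\Big(1-\varepsilon+\frac{\varepsilon'}2\Big)\Big(1-\varepsilon'+\frac{\varepsilon}2\Big)\le\Big(1-\frac{\varepsilon+\varepsilon'}4\Big)^2\le1 .$$
Equality forces $\varepsilon=\varepsilon'=0$. Then $T$ belongs to both families, so $\A=\B=\St_T$. \qed

\section{Shifting: Proofs of Theorems 1 and 2}

We pass from vectors to sets by shifting the symbols, as in~\cite{FF80,PT15}. The supports are never shifted. For $U\subseteq S_p$ and $M\subseteq[n]$, let $U^M$ be the set of partial vectors with support $M$ all of whose completions lie in $U$. A star in $S_p$ is called a {\em full star}.

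Fix a coordinate $i$. For $a\in[p_i]$, let $U_a$ be obtained from $\{x\in U:x_i=a\}$ by deleting the $i$th coordinate. For $1<j\le p_i$, the {\em shift} $\phi=\phi_{i,j}$ replaces $U_1$ by $U_1\cup U_j$ and $U_j$ by $U_1\cap U_j$, and leaves the other sets $U_a$ unchanged.

\medskip\noindent
{\bf Lemma 10.} {\em Let $U,V\subseteq S_p$ be $r$-cross-intersecting, and let $\phi$ be a shift.
\begin{enumerate}
\item The families $\phi(U)$ and $\phi(V)$ are $r$-cross-intersecting.
\item For every $M$, we have $|\phi(U)^M|\ge|U^M|$.
\item If $\min_lp_l\ge3$ and $\phi(U)=\phi(V)$ is a full star, then $U=V$ is a full star.
\end{enumerate}}

\noindent
{\em Proof.} The assumption means that $U_a$ and $V_b$ are $r$-cross-intersecting for $a\ne b$, and $(r-1)$-cross-intersecting for $a=b$. Consequently, $U_1\cup U_j$ is $r$-cross-intersecting with $V_1\cap V_j$ and with every $V_b$, $b\notin\{1,j\}$, and it is $(r-1)$-cross-intersecting with $V_1\cup V_j$. The remaining pairs are symmetric or trivial. This proves part~1.

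Call a set of $p_i$ vectors that differ only in coordinate $i$ a {\em line}. The shift preserves the number of points of $U$ on each line. If $i\notin M$, it follows that $U^M\subseteq\phi(U)^M$. If $i\in M$, consider two partial vectors with support $M$ that differ only in coordinate $i$, where they take the values $1$ and $j$. If both lie in $U^M$, then both lie in $\phi(U)^M$. If one of them lies in $U^M$, then the first lies in $\phi(U)^M$. Partial vectors with other values at $i$ are not affected. This proves part~2.

In part~3, let $T$ be the set of fixed coordinates of the star. If $i\notin T$, every line is full or empty, so the shift changed nothing. Let $i\in T$. Then $U$ consists of the vectors that take the prescribed values on $T\setminus\{i\}$ and satisfy $x_i=u(z)$, where $z$ is the restriction of $x$ to $[n]\setminus T$ and $u$ is some function. The same holds for $V$, with a function $v$. If $z$ and $z'$ differ in every coordinate, then $u(z)=v(z')$. Since all $p_l\ge3$, for any $z_1,z_2$ there is a $z'$ that differs from both of them in every coordinate. So $u$ is constant, and $v$ is the same constant. \qed

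\medskip\noindent
{\em Proof of Theorems 1 and 2.} For Theorem~1, put $B=A$ and $\G=\F$. Let $U$ and $V$ be the sets of completions of members of $A$ and $B$. They are $r$-cross-intersecting, and $|A|\le\sum_{M\in\F}|U^M|$.

Apply shifts to both families as long as one of them changes. Every change decreases the sum of all entries, so the process stops. Let $\tilde U$ and $\tilde V$ be the resulting families. Both are closed under replacing any entry by $1$. For a full or partial vector $x$, let $\pi(x)$ be the set of coordinates where $x$ equals $1$. Then $\A=\pi(\tilde U)$ and $\B=\pi(\tilde V)$ are up-sets.

These up-sets are $r$-cross-intersecting. Indeed, take $x\in\tilde U$ and $y\in\tilde V$, and replace $x_i$ by $1$ wherever $y_i\ne1$. The new vector lies in $\tilde U$, and it agrees with $y$ exactly on $\pi(x)\cap\pi(y)$.

If $x\in\tilde U^M$, then $\pi(x)\in\A$, as we see by completing $x$ with $2$'s. Let $x$ be a uniformly random element of $S_p(\F)$. By Lemma~10,
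\begin{equation}\label{red}
|A|\le\sum_{M\in\F}|\tilde U^M|\le|S_p(\F)|\cdot\Pr[\pi(x)\in\A].
\end{equation}
Form $X$ from the support of $x$ by keeping each element $i$ independently with probability $k/p_i$, and put $\rho=1/k$. Then $\pi(x)$ has the same distribution as $X_\rho$. In particular, $\sigma(X)=s(\F)/|S_p(\F)|$. The same construction applies to $B$ and $\G$. All upper bounds in Theorems~1 and~2 now follow from (\ref{red}) and Theorems~3 and~4.

\smallskip

Suppose that equality holds in Theorem~1 with $k\ge r+2$, or in part~1 of Theorem~2. Then $\A=\B=\St_T$ for some $T$. Thus $\tilde U$ and $\tilde V$ are contained in the full star $W$ that takes the value $1$ on $T$. We get
$$|A|\le\sum_{M\in\F}|\tilde U^M|\le\sum_{M\in\F}|W^M|\le s(\F),$$
and similarly for $B$, so all these inequalities are equalities. Since $s(\F)>0$, there is a set $M\supseteq T$ with $\tilde U^M=W^M$. Hence $\tilde U=W$, and likewise $\tilde V=W$.

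Undoing the shifts by part~3 of Lemma~10, we see that $U=V$ is a full star. A partial vector whose completions all lie in a full star must itself take the prescribed values. So $A$ and $B$ are contained in stars with the same fixed coordinates and values. By their sizes, they are equal to these stars.

\smallskip

It remains to consider equality in Theorem~1 when all $p_i$ are equal to $k=r+1\ge3$. We apply Theorem~5 directly, with the uniform measure on $\Omega_i=[k]$. Let $K_i(a,b)=1/(k-1)$ for $a\ne b$, and $K_i(a,a)=0$; the eigenvalues are $1$ and $-1/(k-1)$. Let $c_M=k^{|M|}$ for $M\in\F$, and $c_M=0$ otherwise. We obtain
$$\frac{|A|}{s(\F)}\le\frac{|U|}{k^{n-r}}\le1 .$$
So $U$ is a largest $r$-intersecting family in $[k]^n$. By the diametric theorem of Ahlswede and Khachatrian~\cite{AK98}, for $k=r+1\ge3$ such a family is either a full star or the set of all vectors that agree with a fixed vector in at least $r+1$ of $r+2$ fixed coordinates. In both cases, the members of $S_p(\F)$ whose completions all lie in $U$ form an $r$-intersecting family of the kind described in the theorem. This family contains $A$, and by the maximality of $|A|$ it is equal to $A$. \qed

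\section{Small values of $p_i$}

The threshold in Theorem~1 cannot be lowered, as an example from~\cite{FF80} shows. Let $2\le k\le r$, $n=r+2$, $\F=\{[n]\}$, and let all $p_i$ be equal to $k$. The vectors with at most one entry different from $1$ form an $r$-intersecting family of size
$$1+(r+2)(k-1)=k^2+(k-1)(r+1-k)>k^2=s(\F).$$
The proof breaks down at the same point: the eigenvalue $\kappa_{r+1}=(1+\theta)^r(1-r\theta)$ becomes negative.

For fixed $k$, the factor in part~3 of Theorem~2 must grow exponentially with $r$. To see this, concatenate $\lfloor r/k\rfloor$ copies of the $k$-intersecting family above, and add fixed coordinates to make the result $r$-intersecting. This family exceeds a star by the factor $\big(1+(k-1)/k^2\big)^{\lfloor r/k\rfloor}$.

Pairs of families behave differently from single families even at $k=r+1$. Let $r=1$ and $p=(2,2,2,2,2,2)$, and take
$$\F=\{\{1,2\},\{3,4\},\{5,6\}\},\qquad\G=\{[6]\}.$$
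Let $A$ consist of the three partial vectors whose entries are all $1$. Let $B$ consist of the vectors that have an entry $1$ in each of the three pairs. These families are $1$-cross-intersecting, and
$$|A|\cdot|B|=3\cdot27>2\cdot32=s(\F)s(\G).$$
So the constant in part~2 of Theorem~2 cannot be replaced by $1$ in general. We expect that part~1 holds for all $k\ge Cr$, where $C$ is an absolute constant. Our proof loses an exponential factor only through Lemma~9.

\end{document}
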